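\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\AAut}{AAut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ve}{Vec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\id}{id}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
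\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\aff}{\mathrm{aff}}

\title[Commensurable automorphism groups of spherical varieties]
{Quasi-affine spherical varieties with commensurable automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a quasi-affine spherical variety, different from a torus, over an algebraically closed field of characteristic zero. We classify the normal quasi-affine varieties whose automorphism group is abstractly commensurable with $\Aut(X)$. They form a finite list of open subsets of $\Spec \OO(X)$. We also show, with no normality assumption on either variety, that the abstract automorphism group determines the smooth locus. In particular, a smooth quasi-affine spherical variety other than a torus is determined by its abstract automorphism group among smooth quasi-affine varieties.
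\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kraft showed in \cite{Kr} that the ind-group $\Aut(\AA^n)$ distinguishes $\AA^n$ from all other connected affine varieties. Over uncountable fields, Cantat, Regeta and Xie \cite{CRX} reached the same conclusion from the abstract group. Liendo, Regeta and Urech \cite{LRU} proved an ind-group version for affine toric varieties. This article treats the corresponding problem for quasi-affine spherical varieties.

The ground field $\kk$ is algebraically closed, of characteristic zero and of any cardinality. All varieties are irreducible. We fix a connected reductive group $G$, a Borel subgroup $B = TU$ and a split $\QQ$-form of these data, so that field automorphisms of $\kk$ act on $G$. A normal variety with a faithful $G$-action is \emph{$G$-spherical} if $B$ has a dense orbit. The \emph{weight monoid} $\Lambda^+(X)$ is the set of weights of the $B$-eigenvectors in $\OO(X)$. Our starting point is the following result of Regeta and van Santen.

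\begin{theorem}[\cite{RvS1}]\label{thm.RvS}
Let $X$, $Y$ be normal quasi-affine varieties and let $\theta \colon \Aut(X) \to \Aut(Y)$ be an isomorphism that preserves algebraic subgroups. If $X$ is $G$-spherical and not a torus, then $Y$ is $G$-spherical and $\Lambda^+(X) = \Lambda^+(Y)$. If $X$ and $Y$ are affine, and either both are smooth or $G$ is a torus, then $X \simeq Y$.
\end{theorem}

In \cite{RvS2} the same authors removed the assumption on $\theta$ for affine varieties over uncountable fields. For varieties that are not affine, these results do not go beyond the weight monoid. That invariant depends only on $\OO(X)$, so it cannot tell which orbits of $X_\aff = \Spec \OO(X)$ belong to $X$. We recover both the algebra $\OO(X)$ and as much of the position of $X$ in $X_\aff$ as the commensurability class of $\Aut(X)$ allows.

Let $\AAut(X)$ be the subgroup of $\Aut(X)$ generated by all connected algebraic subgroups. We call a subgroup of $\Aut(X)$ \emph{large} if it contains $\AAut(X)$. Subgroups of finite index are large, because connected algebraic groups are generated by divisible subgroups. We write $X_\reg$ for the smooth locus.

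\begin{maintheorem}\label{main.A}
Let $X$, $Y$ be quasi-affine varieties and let $\theta \colon \Gamma_X \to \Gamma_Y$ be an isomorphism of abstract groups between large subgroups of $\Aut(X)$ and $\Aut(Y)$. Assume that $G$ acts faithfully on $X$, that $B$ has a dense orbit, and that $X_\reg$ is not a torus. Then:
\begin{enumerate}[leftmargin=*]
\item for some field automorphism $\tau$ of $\kk$, the map $g \mapsto \theta(\tau^{-1}(g))$ is a regular $G$-action on $Y$ with a dense $B$-orbit;
\item $X_\reg$ and $Y_\reg$ are isomorphic as $G$-varieties;
\item $X$ and $Y$ are isomorphic as $G$-varieties if both are smooth, or if both are normal and affine.
\end{enumerate}
\end{maintheorem}

This contains Theorem~\ref{thm.RvS}, since $\OO(X) = \OO(X_\reg)$ for normal $X$. It applies, for instance, to every quasi-affine spherical homogeneous space other than a torus.

One cannot conclude $X \simeq Y$ in general: a normal affine variety and its smooth locus have the same automorphism group. For normal varieties we describe the ambiguity exactly. Let $W$ be an affine $G$-spherical variety and let $X \subset W$ be a $G$-stable open subset whose complement has codimension at least $2$. Then $\Aut(X)$ is the stabilizer of $X$ in $\Aut(W)$. We set
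\[
\FF(X) = \{\, F \subset W \mid F \text{ is closed, irreducible and } \AAut(X)\text{-stable} \,\} .
\]
This is a finite set of $G$-orbit closures.

\begin{maintheorem}\label{main.B}
Let $X$ be a quasi-affine $G$-spherical variety that is not a torus. For a normal quasi-affine variety $Y$, the following are equivalent:
\begin{enumerate}[label=(\alph*), leftmargin=*]
\item $\Aut(X)$ and $\Aut(Y)$ have isomorphic subgroups of finite index;
\item $\AAut(X)$ and $\AAut(Y)$ are isomorphic as abstract groups;
\item $\Aut(X)$ and $\Aut(Y)$ have isomorphic large subgroups;
\item $Y$ is isomorphic to a $G$-stable open subset $X' \subset X_\aff$, with complement of codimension at least $2$, such that $\FF(X') = \FF(X)$.
\end{enumerate}
In particular, there are only finitely many such $Y$ up to isomorphism. If $X_\aff$ is smooth, then $X$ is the only one.
\end{maintheorem}

Main Theorem~\ref{main.A}(1) is Proposition~\ref{prop.action}, and the remaining statements are proved in Sect.~\ref{sec.boundary}. Sect.~\ref{sec.examples} shows that the hypotheses are needed. We do not decide which varieties in (d) have a full automorphism group isomorphic to $\Aut(X)$, and we do not claim that $\theta$ is induced by a map of varieties.

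The proof has three parts. First, an estimate on degree growth shows that $\theta$ sends root subgroups to unipotent subgroups (Sect.~\ref{sec.degrees}). This replaces the countability arguments of \cite{CRX, RvS2}. Next, following the strategy of \cite{Kr, LRU, RvS1, RvS2}, we read off the weights from root subgroups and their replicas. Commutators of replicas and the centralizer of $G$ then give the spherical roots, and Losev's uniqueness theorem identifies the ambient affine varieties (Sect.~\ref{sec.roots}). Finally, we detect each missing orbit by comparing the dimensions of two spaces of root derivations of one suitably chosen weight (Sect.~\ref{sec.boundary}).

\section{Unipotent automorphisms of quasi-affine varieties}

Let $X$ be a quasi-affine variety. The group $\Aut(X)$ acts faithfully on $\OO(X)$, and by conjugation on the space $\Ve(X)$ of vector fields, which we identify with derivations of $\OO(X)$. For every sufficiently large finite-dimensional subspace $M \subset \OO(X)$, the map $X \to \Spec \kk[M]$ is an open immersion. We call such an $M$ an \emph{embedding subspace}. If an algebraic group acts regularly on $X$, then $\OO(X)$ is a rational module. Taking $M$ stable, we see that $\Ve(X) \subset \Hom(M, \OO(X))$ is rational too.

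\begin{lemma}\label{lem.closure}
If a subgroup $\Delta \subset \Aut(X)$ acts locally finitely on $\OO(X)$, then it stabilizes an embedding subspace $M$, and its Zariski closure in $\GL(M)$ acts regularly on $X$.
\end{lemma}

\begin{proof}
The first claim is clear. The closure preserves the two closed $\Delta$-stable subsets $\Spec \kk[M]$ and $\Spec \kk[M] \setminus X$ of $M^*$.
\end{proof}

An automorphism is \emph{unipotent} if it acts locally unipotently on $\OO(X)$. It then has the form $\exp \partial$ for a locally nilpotent derivation $\partial$, and $c \mapsto \exp(c\partial)$ is a $\GG_a$-action on $X$ by Lemma~\ref{lem.closure}. Let $\mathfrak{n}(X)$ be the set of these derivations.

We use some standard facts about a non-zero $\partial \in \mathfrak{n}(X)$, see \cite{Fr}. The algebra $\ker \partial \subset \OO(X)$ is factorially and algebraically closed, of transcendence degree $\dim X - 1$. There is a \emph{local slice}, that is, a function $s$ with $h = \partial s \in \ker\partial \setminus \{0\}$, and then $\OO(X)_h = (\ker \partial)_h[s]$. Moreover $f\partial \in \mathfrak{n}(X)$ for all $f \in \ker \partial$. Put
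\[
N(\partial) = \kk(X) \partial \cap \mathfrak{n}(X) .
\]
If $f\partial \in N(\partial)$, then $f$ lies in the fraction field of $\ker \partial$. Hence $N(\partial)$ is a $\ker\partial$-module of commuting derivations. The groups $\exp N(\partial)$ are among the maximal commutative unipotent subgroups studied in \cite{RvS2}.

\begin{lemma}\label{lem.N}
Let $0 \neq \partial \in \mathfrak{n}(X)$ and let $\Gamma \subset \Aut(X)$ be large.
\begin{enumerate}[leftmargin=*]
\item An automorphism $g$ that commutes with $\partial$ and fixes $\ker \partial$ pointwise lies in $\exp N(\partial)$.
\item $\exp N(\partial)$ is the largest commutative normal subgroup of the centralizer of $\exp \partial$ in $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $a = gs - s \in \ker \partial$, so $g = \exp((a/h)\partial)$ on $(\ker\partial)_h[s]$.

(2) The centralizer acts on $N(\partial)$ by $f \partial \mapsto g(f)\partial$, so $\exp N(\partial)$ is normal in it. Let $g$ belong to some commutative normal subgroup. For $f \in \ker \partial$, the element $g$ commutes with the commutator of $g$ and $\exp(f\partial)$. Thus $(g-1)^2 f = 0$. Applying this also to $f^2$ gives $0 = (g-1)^2(f^2) = 2(gf - f)^2$. Now (1) applies.
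\end{proof}

\begin{corollary}\label{cor.N}
Let $\theta \colon \Gamma_X \to \Gamma_Y$ be an isomorphism of large subgroups, where $X$ and $Y$ are quasi-affine. If $\theta(\exp \partial) = \exp \partial'$ for non-zero $\partial \in \mathfrak{n}(X)$ and $\partial' \in \mathfrak{n}(Y)$, then $\theta_* = \log \circ\, \theta \circ \exp$ is a $\QQ$-linear bijection $N(\partial) \to N(\partial')$. \qed
\end{corollary}

\section{Degree growth}\label{sec.degrees}

The goal of this section is a group-theoretic criterion for unipotence.

\begin{proposition}\label{prop.unipotent}
Let $Y$ be a quasi-affine variety of dimension $d \geq 1$ and let $t \in \Aut(Y)$. Let $\Delta \subset \Aut(Y)$ be a free abelian group of finite rank with $t\gamma t^{-1} = \gamma^2$ for all $\gamma \in \Delta$. If the rank exceeds a constant depending only on $Y$ and $t$, then $\Delta$ contains a non-trivial unipotent element.
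\end{proposition}

Passing to $Y_\reg$, we may assume that $Y$ is smooth. Choose a normal projective variety $P$ containing $Y$ as an open subset, and a very ample class $H$ on $P$. We consider real numerical divisor classes on all smooth projective models of $P$, identified under pull-back. The group $\Aut(Y)$ acts on them and preserves intersection numbers, nefness and the pseudo-effective order $\leq$. Set $\deg \gamma = (\gamma^* H \cdot H^{d-1}) \geq 1$.

Siu's inequality \cite[Theorem~2.2.15]{La} states that
\begin{equation}\label{eq.Siu}
D \leq d\, \frac{(D \cdot A^{d-1})}{(A^d)}\, A \qquad \text{for nef classes $D$, $A$ with $(A^d) > 0$.}
\end{equation}
Taking $D = \gamma^*H$ and $A = H$ gives the well-known estimate
\begin{equation}\label{eq.submult}
\deg(\gamma\delta) \leq d \cdot \deg \gamma \cdot \deg \delta .
\end{equation}

Let $w \in \OO(Y)$ and write it as a quotient of two sections of $qH$. The polar divisor of $\gamma^* w$ on $P$ is supported in $P \setminus Y$ and has degree at most $q \deg \gamma$. Therefore
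\begin{equation}\label{eq.span}
\dim \operatorname{Span}_\kk \{\, \gamma^* w \mid \gamma \in \Aut(Y), \ \deg \gamma \leq r \,\} = O(r^d) .
\end{equation}
The idea of comparing such a bound with linear independence goes back to Urech \cite{Ur}.

For the iterates of one map, subexponential degree growth implies polynomial growth by work of Hu \cite{Hu}. We need a version for averages, and we prove it directly. The method of turning \eqref{eq.Siu} into a recursive inequality for degrees is due to Xie \cite{Xie}.

\begin{lemma}\label{lem.polynomial}
There is a constant $a = a(d)$ with the following property. Let $S \subset \Aut(Y)$ be finite and non-empty, and let $x_n$ be the average of $\deg(s_1 \cdots s_n)$ over $(s_1, \ldots, s_n) \in S^n$. If $\log x_n = o(n)$, then $x_n = O(n^a)$.
\end{lemma}

\begin{proof}
Put $m = 2d$ and $a = 16 m^2 \log m$. Let $\Phi$ be the average of the operators $s^*$, $s \in S$, so that $x_n = (\Phi^n H \cdot H^{d-1})$. Suppose that $x_n n^{-a}$ is unbounded. For $\varepsilon > 0$, the sequence $x_n n^{-a} e^{-\varepsilon n}$, $n \geq 1$, attains its maximum at some $z$. For small $\varepsilon$ we have $z \geq m$. Set $h = \lfloor z/m \rfloor$ and
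\[
D_j = e^{-(\varepsilon + a/z) jh}\, \Phi^{jh} H \quad (0 \leq j < m), \qquad A = \sum_j D_j .
\]
Some $i$ satisfies $(D_i \cdot A^{d-1}) \leq (A^d)/m$. By \eqref{eq.Siu} we get $D_i \leq A/2$, that is, $D_i \leq \sum_{j \neq i} D_j$. Apply $\Phi^{z - ih}$ and intersect with $H^{d-1}$. With $y_j = (j-i)h/z$, the choice of $z$ yields
\[
x_z \leq \sum_{j \neq i} e^{-(\varepsilon + a/z)(j-i)h}\, x_{z + (j-i)h} \leq x_z \sum_{j \neq i} \big( (1+y_j) e^{-y_j} \big)^a .
\]
For $j \neq i$ we have $1/(2m) \leq |y_j| < 1$. Since $\log(1+y) - y \leq -y^2/4$ for $|y| < 1$, each of the $m-1$ terms of the last sum is at most $1/m$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem.finite_part}
For a subgroup $\Delta \subset \Aut(Y)$, the algebra $\OO(Y)^{(\Delta)}$ of functions lying in finite-dimensional $\Delta$-stable subspaces is algebraically closed in $\OO(Y)$.
\end{lemma}

\begin{proof}
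Let $w$ satisfy a non-trivial polynomial equation with coefficients in a finite-dimensional $\Delta$-stable subspace $M$. Then so does every $\gamma^* w$, $\gamma \in \Delta$. The order along a prime divisor of $P$ takes finitely many values on $M \setminus \{0\}$. Hence the pole orders of the $\gamma^* w$ along the components of $P \setminus Y$ are bounded, and these functions span a finite-dimensional space.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.unipotent}]
Put $\kappa = d^2 \deg(t) \deg(t^{-1})$ and $c = 2d(a + \log_2 \kappa)$. The group algebra $\kk[\Delta]$ acts on $\OO(Y)$ by pull-back.

\emph{Claim. Let $w \in \OO(Y)$ have a prime annihilator $\mathfrak{p} \subset \kk[\Delta]$, and let $K$ be the fraction field of $\kk[\Delta]/\mathfrak{p}$. Then the image of $\Delta$ in $K^*/\kk^*$ has rank at most $c$.}

Let $\gamma_1, \ldots, \gamma_s \in \Delta$ have independent images. Write $\gamma^{u} = \prod_i \gamma_i^{u_i}$ for $u \in \ZZ^s$, and let $S = \{\gamma^u \mid u \in \{0,1\}^s\}$. For $0 \leq u_i \leq n$, binary expansion expresses $\gamma^u$ as a word of length $O(\log n)$ in $t^{\pm 1}$ and the $\gamma_i$. By \eqref{eq.submult}, Lemma~\ref{lem.polynomial} applies to $S$.

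Take $n = 2^j - 1$. The exponents $u_i$ of a random product of $n$ elements of $S$ are independent binomial variables, so each vector $u$ has probability at most $n^{-s/2}$. By Markov's inequality, the set
\[
J = \{\, u \in \{0, \ldots, n\}^s \mid \deg \gamma^u \leq 2x_n \,\}
\]
has at least $n^{s/2}/2$ elements. The commutative group $\Delta_j = t^{-j} \Delta t^j$ contains $\Delta$ with finite index. For $u \in J$, the element $\delta_u = t^{-j}\gamma^u t^j$ is a $2^j$-th root of $\gamma^u$ of degree at most $2\kappa^j x_n$. By \eqref{eq.span}, the functions $\delta_u^* w$ span a space of dimension $O(n^{c/2})$.

We now bound this dimension from below. The ring $\kk[\Delta_j]/\Ann(w)$ is a finite extension of $\kk[\Delta]/\mathfrak{p}$. It therefore has a homomorphism to $\overline{K}$ that extends the inclusion of $\kk[\Delta]/\mathfrak{p}$. Let $\bar\delta_u$ be the image of $\delta_u$. The group $K^*/\kk^*$ is free abelian, as it embeds in a group of divisors. So the image of $\langle \gamma_1, \ldots, \gamma_s \rangle$ has a finite index $\ell$ in its saturation.

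If $\bar\delta_u/\bar\delta_{u'} \in K$, then $\gamma^{u-u'}$ is a $2^j$-th power in $K$. This leaves at most $\ell$ possibilities for $u - u'$ modulo $2^j$. Hence at least $|J|/\ell$ of the radicals $\bar\delta_u$ are distinct modulo $K^*$. By Kummer theory they are linearly independent, and so are the corresponding functions $\delta_u^* w$. Letting $j \to \infty$ gives $s \leq c$, which proves the claim.

Suppose that $\Delta$ does not act locally finitely. Then some cyclic $\kk[\Delta]$-submodule of $\OO(Y)$ has a non-maximal associated prime $\mathfrak{p} = \Ann(w)$. The kernel $\Delta'$ of $\Delta \to K^*/\kk^*$ has corank at most $c$, and $w$ lies in $\OO(Y)^{(\Delta')}$ but not in $\OO(Y)^{(\Delta)}$. By Lemma~\ref{lem.finite_part}, passing from $\Delta$ to $\Delta'$ raises the transcendence degree of this algebra. This can happen at most $d$ times.

So if the rank of $\Delta$ exceeds $cd$, some $\gamma \neq \id$ in $\Delta$ acts locally finitely. By Lemma~\ref{lem.closure}, its eigenvalues generate a finitely generated group $\Xi \subset \kk^*$. Since $\gamma$ is conjugate to $\gamma^2$, we have $\Xi = \Xi^2$, and thus $\Xi$ is finite. Then $\gamma^{|\Xi|}$ is unipotent and non-trivial.
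\end{proof}

\section{Root derivations}

In this section $X$ is a quasi-affine $G$-variety with a dense $B$-orbit, not necessarily normal. We recall some standard facts, see \cite{Ti, RvS1}.
\begin{itemize}[leftmargin=*]
\item The $G$-module $\OO(X)$ is multiplicity-free. There are finitely many $G$-orbits, and each has a dense $B$-orbit.
\item The weights of the $B$-eigenvectors of $\kk(X)$ form the lattice $\Lambda(X)$ generated by $\Lambda^+(X)$. The eigenvector $f_\lambda$ of weight $\lambda$ is unique up to a scalar.
\item The space $\Ve(X)_\lambda$ of $B$-semi-invariant vector fields of weight $\lambda$ is finite-dimensional. The same holds on any $B$-stable open subset.
\item If $X$ is normal, then $\OO(X)$ is finitely generated \cite{Kn93}, and $X$ is open in the normal variety $X_\aff$ with complement of codimension at least $2$.
\end{itemize}
We put $R_\lambda(X) = \Ve(X)_\lambda \cap \mathfrak{n}(X)$ and call its non-zero elements \emph{root derivations}. They generate the root subgroups of \cite{RvS1, AA}.

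\begin{lemma}\label{lem.R}
\begin{enumerate}[leftmargin=*]
\item We have $R_0(X) = 0$.
\item If $X = W$ is normal and affine, then $\exp R_\lambda(W)$ generates a unipotent algebraic subgroup of $\Aut(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A $B$-equivariant endomorphism of $\OO(X)$ is $G$-equivariant, hence a scalar on each simple summand. If it is locally nilpotent, it vanishes.

(2) Let $M$ be a finite-dimensional $G$-submodule generating $\OO(W)$. It suffices to show that all sufficiently long products of elements of $R_\lambda(W)$ kill $M$. Indeed, the images of $M$ under all products then span a finite-dimensional space on which $R_\lambda(W)$ is simultaneously strictly triangular.

Suppose that $\lambda$ is outside the closed cone spanned by $\Lambda^+(W)$. If a product of $n$ elements does not kill $M$, then the image of $M$ contains a $B$-eigenvector. Its weight lies in $\Lambda^+(W)$ and differs from $n\lambda$ by a weight of $M$. This bounds $n$.

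Suppose that $\lambda$ is in the cone, and let $\xi \in R_\lambda(W)$. If $\xi$ does not kill $\OO(W)^U$, there is an eigenvector $f_\nu$ with $\xi f_\nu \neq 0 = \xi^2 f_\nu$. Then $\lambda \in \Lambda(W)$, so $\lambda \in \Lambda^+(W)$ by normality, and $f_\lambda f_\nu \in \ker \xi$. This contradicts factorial closedness. Hence $\xi$ kills $\OO(W)^U$. Define $A_0 = 0$ and $A_{i+1} = \{ f \in \OO(W) \mid (\Lie U) f \subset A_i \}$. As $\xi$ commutes with $U$, induction gives $\xi A_{i+1} \subset A_i$. Finally, $M$ lies in some $A_i$.
\end{proof}

For orbits in the smooth locus, $\GG_a$-actions that move the orbit were constructed from the local structure theorem by Shafarevich \cite{Sh} and by Avdeev and Zhgoon \cite{AZ}. We follow their reduction. We also need singular orbits, prescribed tangencies, and control of all vector fields of the relevant weight.

\begin{proposition}\label{prop.move}
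Let $V$ be an affine $G$-variety with a dense $B$-orbit. Let $F \subset V$ be a $G$-orbit closure and let $C \subset V$ be a closed $G$-stable subset not containing $F$. There is a $B$-eigenvector $f \in \OO(V)$, vanishing on $C$ but not on $F$, with the following property. For each vector field $\eta$ on $V_f$ that is not tangent to $F$, there is a weight $\lambda$ such that
\begin{enumerate}[leftmargin=*]
\item every element of $\Ve(V_f)_\lambda$ maps $\OO(V)$ into $f\OO(V)$;
\item some $\xi \in R_\lambda(V)$ is not tangent to $F$, but is tangent to every closed $G$-stable subset to which $\eta$ is tangent.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F_0$ be the dense $B$-orbit of $F$. By complete reducibility, the ideal of $C$ contains a $B$-eigenvector that does not vanish on $F$. Likewise, a $B$-eigenvector of $\OO(F)$ vanishing on $F \setminus F_0$ lifts to one of $\OO(V)$. Let $f$ be the product of these two functions, so that $F \cap V_f = F_0$.

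Let $Q = Q_u L$ be the stabilizer of $\kk f$, with $T \subset L$, and put $B_L = B \cap L$. The local structure theorem \cite[Theorem~2.3]{Kn94} gives a closed $L$-stable subvariety $Z \subset V_f$ such that $Q_u \times Z \to V_f$ is an isomorphism. (If $V$ is not normal, apply it to an ambient $G$-module.) The variety $Z$ has a dense $B_L$-orbit. The subset $F \cap Z$ is a single $B_L$-orbit, and it is the unique closed $L$-orbit of $Z$. Let $J$ be its ideal.

Every $B_L$-eigenvector of $\OO(Z)/J$ is invertible, so its weight is a character of $L$. Hence $\OO(Z)/J$ is a sum of distinct one-dimensional $L$-modules. Their generators lift to $L$-eigenvectors of $\OO(Z)$. These lifts are units, since they have no zero on the closed orbit.

Let $\mathfrak{d}$ be the $L$-module of vector fields on $Z$ that are tangent to $F' \cap Z$ for each closed $G$-stable $F'$ to which $\eta$ is tangent. For a suitable $q \in Q_u$, the $Z$-component of $\eta$ along $\{q\} \times Z$ is an element of $\mathfrak{d}$ that does not preserve $J$. So there are simple $L$-submodules $M \subset \mathfrak{d}$ and $M' \subset J$ such that the evaluation map $M \otimes M' \to \OO(Z)/J$ is non-zero. Its image is a line, because the connected centre of $L$ acts on $M \otimes M'$ by one character. After multiplying $M$ by one of the above units, this line is $\kk \cdot 1$.

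Choose dual bases $(\xi_i)$ of $M$ and $(x_i)$ of $M'$, and consider the $L$-invariant derivation
\[
E = \sum_i x_i \xi_i .
\]
It maps $\OO(Z)$ into $J$ and satisfies $E(x_i) \equiv x_i \bmod J^2$. Thus it induces an $\OO(Z)/J$-linear idempotent on $J/J^2$, and its eigenvalues on $J^n/J^{n+1}$ lie in $\{0, \ldots, n\}$. On each simple summand of $\OO(Z)$ it acts by a scalar. Since $\bigcap_n J^n = 0$, the eigenspaces of $E$ form an $\NN$-grading of $\OO(Z)$. Every $L$-submodule is graded, $M'$ has degree $1$, and $J$ contains the part of positive degree.

Let $\xi'$ be a highest weight vector of $M$ and choose $x \in M'$ with $\xi'(x) \equiv 1 \bmod J$. The component $\xi''$ of $\xi'$ of degree $-1$ is locally nilpotent and $B_L$-semi-invariant. It belongs to $\mathfrak{d}$, and $\xi''(x) \equiv 1 \bmod J$. Extend it to $Q_u \times Z$ by zero on the first factor. It becomes $B$-semi-invariant, of some weight $\lambda_0$.

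Let $\mu$ be the weight of $f$ and put $\lambda = \lambda_0 + n\mu$. Then $\Ve(V_f)_\lambda = f^n \Ve(V_f)_{\lambda_0}$, and finite-dimensionality gives (1) for large $n$. Since $f$ is a unit on $V_f$, we have $\xi''(f) = 0$. So $\xi = f^n \xi''$ is locally nilpotent and satisfies (2).
\end{proof}

\begin{corollary}\label{cor.move}
Let $O \subset X_\reg$ be a $G$-orbit that is not open. There is a weight $\lambda$ such that
\begin{enumerate}[leftmargin=*]
\item if $\xi \in \Ve(X_\reg)_\lambda$ and every function in $\OO(X)$ is killed by a power of $\xi$, then $\xi \in R_\lambda(X)$;
\item some element of $R_\lambda(X)$ is not tangent to $O$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $V = \Spec \kk[M]$ for a $G$-stable embedding subspace $M$. Apply Proposition~\ref{prop.move} to $F = \overline{O}$ and $C = V \setminus X_\reg$. A field $\eta$ exists because $V_f$ is smooth and affine. The flow of a locally nilpotent derivation $\OO(V) \to f\OO(V)$ fixes $V \setminus X$ pointwise, so it preserves $X$.
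\end{proof}

In particular, if $G$ acts faithfully and $X_\reg$ is not a torus, then root derivations exist. For $G = T$ this follows from the corollary. For $G \neq T$ one may take a highest root vector of a simple factor.

\begin{lemma}\label{lem.toric}
Let $G = T$ act faithfully, and let $\sigma$ be the cone of the affine toric variety $(X_\reg)_\aff$. As $\xi$ runs through the root derivations of $X$, the affine spans of the weights of $N(\xi)$ are exactly the hyperplanes $\langle \cdot, v \rangle = -1$, where $v$ is the primitive generator of an extremal ray of $\sigma$.
\end{lemma}

\begin{proof}
By \cite[Theorem~2.7]{Li}, up to a scalar, $\xi$ has the form $\chi^m \mapsto \langle m, v \rangle \chi^{m+e}$. Here $v$ is such a generator, $\langle e, v \rangle = -1$, and $\langle e, v' \rangle \geq 0$ for the other generators $v'$. All homogeneous elements of $N(\xi)$ belong to the same $v$. The weights of $\ker \xi \subset \OO(X)$ span $v^\perp$, since this algebra has transcendence degree $\dim X - 1$. This gives the stated affine span.

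Each generator $v$ corresponds to an orbit of codimension one in $X_\reg$, and derivations belonging to $v' \neq v$ are tangent to it. By Corollary~\ref{cor.move}, every $v$ occurs.
\end{proof}

\section{The abstract group determines the $G$-action}

In this section $X$, $Y$ and $\theta$ are as in Main Theorem~\ref{main.A}.

\begin{lemma}\label{lem.line}
Let $\xi \in R_\lambda(X)$ be non-zero. Then $\theta(\exp \xi) = \exp \xi'$ for some $\xi' \in \mathfrak{n}(Y)$, and there is a field automorphism $\tau_\xi$ of $\kk$ with $\theta_*(c\xi) = \tau_\xi(c) \xi'$ for all $c \in \kk$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.R}(1), the character $\lambda \colon T \to \kk^*$ is surjective. So the non-trivial elements of $\exp(\kk\xi)$ are conjugate under $T$, and some $t \in T$ acts on this group by squaring. As $\kk$ has infinite dimension over $\QQ$, Proposition~\ref{prop.unipotent} shows that $\theta(\exp \xi)$ is unipotent.

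Since $B(\QQ)$ is dense in $B$ and $\kk(X)^B = \kk$, we have
\[
\kk \xi = \{\, \eta \in N(\xi) \mid b \cdot \eta = \lambda(b)\eta \text{ for all } b \in B(\QQ) \,\} .
\]
The scalars $\lambda(b)$ here are rational. Corollary~\ref{cor.N} therefore shows that $\mathfrak{v} = \theta_*(\kk\xi)$ is a $\kk$-subspace of $N(\xi')$.

The vanishing orders of $\xi'$ at the points of $Y_\reg$ are bounded by some $m$. Every non-zero element of $\mathfrak{v}$ is conjugate to $\xi'$ and obeys the same bound. Thus $\mathfrak{v}$ embeds in the space of $m$-jets at a smooth point, and $\dim \mathfrak{v} < \infty$.

Multiplication by $c \in \kk$ on $\mathfrak{v}$ commutes with $\theta(T)$. It therefore corresponds to multiplication by some $j(c) \in \kk$ on $\kk\xi$. The map $j$ is a field embedding, and $[\kk : j(\kk)] = \dim \mathfrak{v}$ is finite. As $j(\kk)$ is algebraically closed, $j$ is bijective. Take $\tau_\xi = j^{-1}$.
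\end{proof}

\begin{proposition}\label{prop.action}
There is a field automorphism $\tau$ such that $g \mapsto \theta(\tau^{-1}(g))$ is a regular $G$-action on $Y$ with a dense $B$-orbit.
\end{proposition}

\begin{proof}
Fix a root derivation $\partial$, of weight $\lambda_0$. If $G \neq T$, we take a $\QQ$-rational highest root vector of a simple factor. Put $\partial' = \theta_*\partial$ and $\tau = \tau_\partial$.

\emph{Step 1: A torus action on $Y$.}
Choose $t_0 \in T(\QQ)$ such that $\lambda \mapsto \lambda(t_0)$ is injective on characters. The module $N(\partial)$ is a sum of $T$-weight spaces. By Corollary~\ref{cor.N}, $\theta(t_0)$ is diagonalizable on $N(\partial')$, with eigenvalues of the form $\lambda(t_0)$. The embedding $b \mapsto b\partial'$ gives the same conclusion on $\ker \partial'$.

The map $(\partial')^n$ embeds $\ker (\partial')^{n+1}/\ker (\partial')^n$ into $\ker \partial'$, and it commutes with $\theta(t_0)$ up to the factor $\lambda_0(t_0)^n$. Hence $\theta(t_0)$ is locally finite on $\OO(Y)$, and its generalized eigenspaces grade $\OO(Y)$ by the characters of $T$. By Lemma~\ref{lem.closure}, this grading comes from a regular action $t \mapsto t_Y$ of $T$ on $Y$, in which $t_0$ acts as the semisimple part of $\theta(t_0)$. The group $\theta(T)$ preserves the grading.

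\emph{Step 2: Comparison with $\theta(T)$.}
Let $A$ be the graded algebra of $\theta(U)$-invariants in $\ker \partial'$, and let $0 \neq b \in A_\mu$. Then $b\partial' = \theta_*\xi_\mu$ for a root derivation $\xi_\mu \in N(\partial)$ of weight $\lambda_0 + \mu$. Such a derivation is unique up to a scalar, so $A_\mu = \kk b$ by Lemma~\ref{lem.line}. Write $\tau_\mu$ for the field automorphism attached to $\xi_\mu$, and let $\theta(t) b = \chi_\mu(t) b$. Then
\[
\tau_\mu\big((\lambda_0 + \mu)(t)\big) = \chi_\mu(t)\, \tau\big(\lambda_0(t)\big) \qquad \text{for all } t \in T .
\]
Now use $\chi_{2\mu} = \chi_\mu^2$, and restrict to a one-parameter subgroup on which the non-zero weights $\lambda_0$, $\lambda_0 + \mu$, $\lambda_0 + 2\mu$ are non-trivial. We get non-zero integers $p, q, r$ with
\[
\tau(c)^p\, \tau_{2\mu}(c)^r = \tau_\mu(c)^{2q} \qquad \text{for all } c \in \kk^* .
\]
Distinct automorphisms of a field of characteristic zero are algebraically independent, so $\tau_\mu = \tau$. Thus $\chi_\mu = \tau \circ \mu$. It follows that
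\[
\delta(t) = \theta(t) \circ (\tau(t)_Y)^{-1}
\]
fixes $A$ pointwise, commutes with $\partial'$ and preserves the grading.

\emph{Step 3: The case $G = T$.}
Here $A = \ker \partial'$. By Lemma~\ref{lem.N}(1), $\log \delta(t)$ is an element of $N(\partial')$ of degree $0$. It comes from $R_0(X) = 0$, so $\delta(t) = \id$ and the action is regular. By Lemma~\ref{lem.toric}, $\lambda_0$ is not in the linear span of the degrees of $A$. For a homogeneous local slice $s$, the homogeneous components of $A[s]$ therefore have dimension at most one. Its fraction field is $\kk(Y)$, so $T$ has a dense orbit.

\emph{Step 4: The case $G \neq T$.}
Let $G_i$ be the simple factors of $G$, with $\QQ$-rational highest root vectors $e_i$. Each $G_i$ is a product of finitely many conjugates of $\exp(\kk e_i)$. By Lemma~\ref{lem.line}, $\theta(G_i)$ is a finite product of $\GG_a$-subgroups, so it acts locally finitely. By Lemma~\ref{lem.closure} it is a connected algebraic group, and it is almost simple because $G_i$ is.

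By Borel and Tits \cite{BT}, an abstract isomorphism of connected almost simple groups over $\kk$ is a field automorphism followed by an isomorphism of algebraic groups. For $\theta|_{G_i}$, this field automorphism must be $\tau_{e_i}$.

The grading and the algebra $A = \OO(Y)^{\theta(U)}$ do not depend on which $e_i$ was chosen as $\partial$. By highest weight theory, the translates of $A$ under the semisimple group $\theta([G,G])$ span $\OO(Y)$. In particular $A_\mu \neq 0$ for some $\mu \neq 0$. The identity $\chi_\mu = \tau_{e_i} \circ \mu$ then shows that $\tau_{e_i} = \tau$ for all $i$.

For each root $\alpha$, both $\theta(t)$ and $\tau(t)_Y$ act on the image of the corresponding root subgroup by the scalar $\tau(\alpha(t))$. So $\delta(t)$ commutes with $\theta([G,G])$, and hence $\delta(t) = \id$. The action is regular on $T$ and on each $G_i$, and thus on $G$. Every $B$-invariant rational function on $Y$ is a quotient of two elements of some $A_\mu$, hence constant. By Rosenlicht's theorem, $B$ has a dense orbit.
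\end{proof}

\section{The weight monoid and the spherical roots}\label{sec.roots}

Let $\Pi$ be the set of simple roots. Let $W$ be an affine $G$-spherical variety and write $\OO(W) = \bigoplus_{\lambda \in \Lambda^+(W)} V(\lambda)$. A \emph{tail} is an element $\lambda + \mu - \nu \in \NN\Pi$ with $V(\nu) \subset V(\lambda)V(\mu)$. The cone spanned by the tails is generated by linearly independent primitive elements of $\Lambda(W)$, the \emph{spherical roots}; see \cite[\S3]{Lo}.

\begin{theorem}[{Losev, \cite[Theorem~1.2]{Lo}}]\label{thm.Losev}
Affine $G$-spherical varieties with the same weight monoid and the same spherical roots are isomorphic as $G$-varieties.
\end{theorem}

For a field automorphism $\tau$, the conjugate $X^\tau$ of a $G$-variety $X$ is again a $G$-variety, because $G$ is defined over $\QQ$.

\begin{corollary}\label{cor.conjugate}
A quasi-affine $G$-spherical variety $X$ is isomorphic to $X^\tau$ as a $G$-variety.
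\end{corollary}

\begin{proof}
Conjugation preserves the weight monoid and the tails, so $X_\aff \simeq (X_\aff)^\tau$. It also preserves the set of highest weights of the ideal of $X_\aff \setminus X$, and this set determines the ideal.
\end{proof}

\begin{lemma}\label{lem.support}
Let $W$, $W'$ be affine $G$-spherical varieties with $\Lambda(W) = \Lambda(W')$. If a spherical root of $W$ and one of $W'$ have the same support in $\Pi$, then they are equal.
\end{lemma}

\begin{proof}
We use the list of possible spherical roots, which comes from the classification in rank one; see \cite[Table~1]{Wa} and \cite[\S1]{Lu}. For each entry, the list also specifies simple roots that must be orthogonal to the weight lattice. Non-proportional entries with the same support occur only in the following cases, written up to scalars and diagram symmetries in Bourbaki's numbering.
\[
\begin{array}{c|c|c|c}
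\text{support} & \sigma & \sigma' & \alpha \\ \hline
A_3 & \alpha_1 + \alpha_2 + \alpha_3 & \alpha_1 + 2\alpha_2 + \alpha_3 & \alpha_2 \\
B_3 & \alpha_1 + 2\alpha_2 + 3\alpha_3 & \alpha_1 + \alpha_2 + \alpha_3 & \alpha_1 \\
D_4 & 2\alpha_1 + 2\alpha_2 + \alpha_3 + \alpha_4 & \alpha_1 + 2\alpha_2 + 2\alpha_3 + \alpha_4 & \alpha_3 \\
G_2 & 2\alpha_1 + \alpha_2 & \alpha_1 + \alpha_2 & \alpha_2
\end{array}
\]
In each row, the presence of $\sigma$ forces $\alpha$ to be orthogonal to the lattice, whereas $\langle \sigma', \alpha^\vee \rangle \neq 0$.
\end{proof}

By Proposition~\ref{prop.action}, replacing $X$ by $X^\tau$ brings us from the hypotheses of Main Theorem~\ref{main.A} to the following symmetric situation. (The variety $Y_\reg$ is not a torus, since it carries a non-trivial $\GG_a$-action.)

\medskip
\noindent $(\ast)$ \emph{$X$ and $Y$ are quasi-affine varieties with faithful $G$-actions and dense $B$-orbits, their smooth loci are not tori, and $\theta \colon \Gamma_X \to \Gamma_Y$ is an isomorphism of large subgroups that is the identity on $G$.}
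\medskip

We assume $(\ast)$ from now on. For a root derivation $\xi$ of weight $\lambda$, the group $B$ acts regularly on the line $\kk\theta_*\xi$ through $\tau_\xi \circ \lambda$. Hence $\tau_\xi = \id$, and
\begin{equation}\label{eq.bijection}
\theta_* \colon R_\lambda(X) \to R_\lambda(Y) \quad \text{is a bijection that commutes with scalars.}
\end{equation}
Let $\tilde X$ be the normalization of $X$. We set $W_X = \tilde X_\aff$ if $G \neq T$, and $W_X = (X_\reg)_\aff$ if $G = T$. In both cases $W_X$ is an affine $G$-spherical variety that contains $X_\reg$ as an open subset. The group $\Aut(X)$ acts on $W_X$, and its algebraic subgroups act regularly. We shall prove:

\begin{proposition}\label{prop.hull}
$W_X$ and $W_Y$ are isomorphic as $G$-varieties.
\end{proposition}

For $G = T$ this follows from Lemma~\ref{lem.toric}, Corollary~\ref{cor.N} and \eqref{eq.bijection}. For the rest of the section, let $G \neq T$. Since $X$ is quasi-affine, the conductor $\{f \in \OO(X) \mid f\OO(\tilde X) \subset \OO(X)\}$ is a non-zero $G$-module. In particular it contains a $B$-eigenvector.

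\begin{lemma}\label{lem.monoid}
We have $\Lambda^+(W_X) = \Lambda^+(W_Y)$.
\end{lemma}

\begin{proof}
Let $e$ be a highest root vector of a simple factor, and put $D(X) = \{ \mu \in \Lambda(X) \mid f_\mu e \in \mathfrak{n}(X) \}$. By Corollary~\ref{cor.N} and \eqref{eq.bijection}, $D(X) = D(Y)$. It remains to check that $\mu \in \Lambda^+(W_X)$ if and only if $\nu + \NN\mu \subset D(X)$ for some $\nu$.

If $\mu \in \Lambda^+(W_X)$, take $f_\nu$ in the conductor. Conversely, choose $a \in \OO(X)$ with $e(a) \neq 0$. Then $f_\mu^n f_\nu e(a)$ is regular for all $n$, so $f_\mu$ has no pole on $\tilde X$.
\end{proof}

We write $\Lambda$ for the common weight lattice. For a non-zero $\partial \in \Lie U$, let $\ker \partial$ denote its kernel in $\OO(X)$, and define
\[
\iota_\partial \colon \ker \partial \to \kk(Y) \qquad \text{by} \qquad \theta_*(a\partial) = \iota_\partial(a)\, \partial .
\]
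This map is additive and injective, and it is the identity on $\kk$. For $g \in G$ with $g\partial \in \Lie U$ we have
\begin{equation}\label{eq.equivariance}
g \cdot \iota_\partial(a) = \iota_{g\partial}(g \cdot a) .
\end{equation}

\begin{lemma}\label{lem.iota}
Let $\partial, \delta \in \Lie U$ be non-zero commuting elements with different kernels, and let $R = \ker \partial \cap \ker \delta$. Then $\iota_\partial$ and $\iota_\delta$ coincide on $R$ and are multiplicative there. For $r \in R$ and $a \in \ker \partial$ we have
\[
\iota_\partial(\delta a) = \delta\, \iota_\partial(a) \qquad \text{and} \qquad \iota_\partial(r\, \delta a) = \iota_\partial(r)\, \iota_\partial(\delta a) .
\]
\end{lemma}

\begin{proof}
The derivation $r\delta$ commutes with $\partial$, and hence so does $\iota_\delta(r)\delta$. Conjugate $a\partial$ by $\exp(nr\delta)$, $n \in \ZZ$, and apply $\theta_*$. The result is the conjugate of $\iota_\partial(a)\partial$ by $\exp(n\iota_\delta(r)\delta)$. Both sides are polynomials in $n$, and their linear terms give $\iota_\partial(r\,\delta a) = \iota_\delta(r)\, \delta\iota_\partial(a)$. The case $r = 1$ is the first formula. Therefore
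\begin{equation}\label{eq.iota}
\iota_\partial(r\, \delta a) = \iota_\delta(r)\, \iota_\partial(\delta a) .
\end{equation}
The two kernels are algebraically closed of the same transcendence degree, so neither contains the other. We can thus choose $a \in \ker \partial$ with $h = \delta a \in R \setminus \{0\}$. Since $r'h = \delta(r'a)$ for $r' \in R$, equation \eqref{eq.iota} gives
\[
\iota_\delta(rr')\, \iota_\partial(h) = \iota_\partial(rr'h) = \iota_\delta(r)\, \iota_\delta(r')\, \iota_\partial(h) .
\]
So $\iota_\delta$ is multiplicative on $R$, and by symmetry so is $\iota_\partial$. Now $\iota_\partial(r)\iota_\partial(h) = \iota_\partial(rh) = \iota_\delta(r)\iota_\partial(h)$, and the remaining claims follow.
\end{proof}

\begin{lemma}\label{lem.proper}
For each non-empty $I \subsetneq \Pi$, the varieties $W_X$ and $W_Y$ have the same spherical roots with support $I$.
\end{lemma}

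\begin{proof}
Let $Q_I = L_I U_I \supset B$ be the standard parabolic subgroup, and let $R = \OO(X)^{U_I}$.

It is enough to find a $Q_I$-equivariant embedding of $\kk$-algebras $\iota \colon R \to \kk(Y)$. Indeed, $\iota$ extends to the fraction field of $R$, which contains $\OO(W_X)^{U_I}$ because the conductor contains a $B$-eigenvector. The extension sends $B$-eigenvectors to $B$-eigenvectors of the same weight. By Lemma~\ref{lem.monoid} it gives an isomorphism of $L_I$-algebras
\[
\OO(W_X)^{U_I} \simeq \OO(W_Y)^{U_I} .
\]
The simple $L_I$-module $V(\lambda)^{U_I}$ is the sum of the weight spaces of $V(\lambda)$ with weights in $\lambda - \NN I$. Hence the tails of $\OO(W)^{U_I}$ are exactly the tails of $W$ that lie in $\NN I$. They span the face of the tail cone generated by the spherical roots with support contained in $I$.

We distinguish three cases. In the first two we construct $\iota$, and in the third there is no spherical root with support $I$.

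\emph{Case 1: Two non-zero elements of $\Lie U_I$ have different kernels.}
For each non-zero central $\partial \in \Lie U_I$ there is a non-zero $\delta \in \Lie U_I$ with a different kernel. By Lemma~\ref{lem.iota}, $\iota_\partial|_R = \iota_\delta|_R$ is multiplicative. This map does not depend on $\partial$: two central elements with different kernels can be compared directly, and two with equal kernels can be compared with the same $\delta$. By \eqref{eq.equivariance} it is $Q_I$-equivariant.

\emph{Case 2: $\dim U_I = 1$.}
Let $\Lie U_I = \kk\partial$, so that $R = \ker \partial$, and put $\iota = \iota_\partial$. Choose $\beta \in I$ with root vector $\delta$. The corresponding $\SL_2$ commutes with $\partial$, so $\iota$ is $\SL_2$-equivariant. Its values lie in rational $\SL_2$-submodules of $\kk(Y)$, since $\iota(R)\partial \subset \Ve(Y)$. Being $\QQ$-linear, $\iota$ preserves $\SL_2$-weights.

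We have $\delta R \neq 0$. Otherwise $R = \ker \delta$ and $\SL_2$ would fix all its highest weight vectors in $\OO(X)$, contrary to faithfulness. Let $R_m \subset R$ be the isotypic component of highest weight $m$, and put
\[
\psi(a,b) = \iota(ab) - \iota(a)\iota(b) .
\]
Let $a \in R_m \cap \ker \delta$, and let $b \in R_n$ be a weight vector, where $n > m$. By Lemma~\ref{lem.iota}, $\psi(a, \delta R) = 0$ and $\delta \psi(a,b) = \psi(a, \delta b) = 0$. If $b$ does not have weight $-n$, then $b \in \delta R$. If it does, then $\psi(a,b)$ has negative weight and is killed by $\delta$. Either way $\psi(a,b) = 0$. By equivariance and symmetry, $\psi(R_m, R_n) = 0$ whenever $m \neq n$.

Now let $a, b \in \bigoplus_{m \leq n} R_m$ and choose $0 \neq h \in R_l$ with $l > 2n$. The components of $ab$ have index at most $2n$, and those of $ha$ have index greater than $n$. Hence
\[
\iota(h)\iota(ab) = \iota(hab) = \iota(ha)\iota(b) = \iota(h)\iota(a)\iota(b) .
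\]
So $\iota$ is multiplicative, and in particular $\kk$-linear. Then $\iota_{c\partial} = \iota$ for all $c \in \kk^*$, and \eqref{eq.equivariance} gives $Q_I$-equivariance.

\emph{Case 3: $\dim U_I \geq 2$ and all non-zero elements of $\Lie U_I$ have the same kernel.}
Let $\alpha \in \Pi \setminus I$ and let $\gamma \neq \alpha$ be another root of $U_I$. For $\lambda \in \Lambda^+(X)$, the extremal vector of weight $s_\alpha \lambda$ in $V(\lambda)$ is killed by $e_\gamma$, because $s_\alpha\gamma$ is positive. It is then killed by $e_\alpha$, so $\langle \lambda, \alpha^\vee \rangle = 0$. Thus $\Pi \setminus I$ is orthogonal to $\Lambda$.

By faithfulness, $\Pi \setminus I$ contains no connected component of the Dynkin diagram. So some $\alpha \in \Pi \setminus I$ is adjacent to $I$. A spherical root with support $I$ would be an element of $\Lambda$ that pairs negatively with $\alpha^\vee$, which is impossible.
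\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.hull}]
A $G$-automorphism of $W_X$ acts by a scalar on each $V(\lambda)$. Hence $\Aut^G(W_X) = \Hom(\Lambda/\Lambda_0, \kk^*)$, where $\Lambda_0$ is generated by the tails. Its dimension is the rank of $\Lambda$ minus the number of spherical roots.

This group preserves every $G$-submodule of $\OO(W_X)$. In particular it preserves a $G$-stable embedding subspace $M \subset \OO(X)$ and the ideal of $\Spec \kk[M] \setminus X$. So it acts regularly on $X$ and equals $\Aut^G(X)$. As $\Gamma_X$ is large, the centralizer of $G$ in $\Gamma_X$ is a subgroup of finite index of $\Aut^G(X)$. Its dimension is the rank of its $\ell$-torsion for large primes $\ell$, and is therefore preserved by $\theta$.

Thus $W_X$ and $W_Y$ have equally many spherical roots. By Lemma~\ref{lem.proper} they have the same ones with proper support, hence equally many with support $\Pi$. The latter coincide by Lemma~\ref{lem.support}. Lemma~\ref{lem.monoid} and Theorem~\ref{thm.Losev} complete the proof.
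\end{proof}

\section{The abstract group detects the missing orbits}\label{sec.boundary}

We keep the assumption $(\ast)$ and identify $W_X$ and $W_Y$ with one $G$-variety $W$. Then $R_\lambda(X)$ and $R_\lambda(Y)$ are subsets of $R_\lambda(W)$.

\begin{lemma}\label{lem.dimension}
For every $\lambda$, the sets $R_\lambda(X)$ and $R_\lambda(Y)$ are vector spaces of the same finite dimension. In particular, neither is properly contained in the other.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.R}(2), the group $H_X \subset \Gamma_X$ generated by $\exp R_\lambda(X)$ is a unipotent algebraic subgroup of $\Aut(W)$. Its Lie algebra lies in $\mathfrak{n}(X)$, so $R_\lambda(X) = \Lie H_X \cap \Ve(W)_\lambda$ is a vector space. The same holds for $Y$, and $\theta(H_X) = H_Y$ by \eqref{eq.bijection}.

By the Malcev correspondence \cite[Ch.~10]{Kh}, an abstract isomorphism of unipotent groups induces an additive map of their Lie algebras. So the bijection \eqref{eq.bijection} is linear.
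\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main.A}]
Part (1) is Proposition~\ref{prop.action}. Part (3) follows from (2), since a normal affine variety $X$ equals $(X_\reg)_\aff$. For (2) we may assume $(\ast)$, by Corollary~\ref{cor.conjugate} applied to $X_\reg$. We show that the open subsets $X_\reg$ and $Y_\reg$ of $W$ coincide.

Suppose that an irreducible component $F$ of $W \setminus Y_\reg$ meets $X_\reg$. Its dense $G$-orbit $O$ then lies in $X_\reg$. Let $\lambda$ be given by Corollary~\ref{cor.move}. Then $R_\lambda(X) = R_\lambda(W)$, and some element of this space is not tangent to $F$. The elements of $R_\lambda(Y)$ are tangent to $F$, because their flows preserve $Y_\reg$. Hence $R_\lambda(Y) \subsetneq R_\lambda(X)$, contrary to Lemma~\ref{lem.dimension}.

So $X_\reg \subset Y_\reg$, and equality follows by symmetry.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main.B}]
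Each of (a) and (b) implies (c).

(c)$\implies$(d): By Corollary~\ref{cor.conjugate} we may assume $(\ast)$. By normality, $W = X_\aff = Y_\aff$, and both $X$ and $Y$ are $G$-stable open subsets of $W$ with complement of codimension at least $2$. Suppose that $\FF(X) \neq \FF(Y)$. Choose $F$ maximal under inclusion in their symmetric difference. By symmetry, we may assume $F \in \FF(Y) \setminus \FF(X)$.

Some connected algebraic subgroup of $\Aut(X)$ does not preserve $F$. Its Lie algebra contains a vector field $\eta$ on $W$ that is not tangent to $F$, but is tangent to all members of $\FF(X)$. Apply Proposition~\ref{prop.move} with $V = W$, taking for $C$ the union of the orbit closures that do not contain $F$. We obtain $\lambda$ and $\xi$.

An element of $R_\lambda(W)$ lies in $R_\lambda(X)$ if and only if it is tangent to every irreducible component $F'$ of $W \setminus X$. These components belong to $\FF(X)$, so $\xi \in R_\lambda(X)$. Since $\xi$ is not tangent to $F$, we have $\xi \notin R_\lambda(Y)$.

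Now let $\zeta \in R_\lambda(Y)$ and let $F'$ be such a component. If $F' \not\supset F$, then $F' \subset C$, and $\zeta$ vanishes on $F'$ by Proposition~\ref{prop.move}(1). If $F' \supset F$, the inclusion is strict, and $F' \in \FF(Y)$ by the maximality of $F$. In both cases $\zeta$ is tangent to $F'$. Hence $R_\lambda(Y) \subsetneq R_\lambda(X)$, contrary to Lemma~\ref{lem.dimension}.

(d)$\implies$(a), (b): Let $\Gamma_0 \subset \Aut(X_\aff)$ be the group of automorphisms that preserve each member of $\FF(X)$. It preserves the components of $X_\aff \setminus X$, so
\[
\AAut(X) \subset \Gamma_0 \subset \Aut(X) .
\]
The group $\Aut(X)$ normalizes $\AAut(X)$, so it permutes the finite set $\FF(X)$, with kernel $\Gamma_0$. The same applies to $X'$. Thus $\Gamma_0$ has finite index in both $\Aut(X)$ and $\Aut(X')$. Moreover, $\AAut(X)$ and $\AAut(X')$ are both generated by the connected algebraic subgroups of $\Aut(X_\aff)$ contained in $\Gamma_0$.

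Finally, $X_\aff$ has finitely many $G$-stable open subsets. If it is smooth, then so are $X$ and $Y$, and Main Theorem~\ref{main.A}(3) gives $X \simeq Y$.
\end{proof}

\section{Examples and counterexamples}\label{sec.examples}

\begin{example}
The invariant of Main Theorem~\ref{main.B} is strictly finer than the smooth locus and strictly coarser than the isomorphism class. Let $o$ be the vertex of $\AA^2/\{\pm 1\}$, and consider the toric varieties
\[
W = (\AA^2/\{\pm 1\}) \times \AA^1, \qquad X = W \setminus \{(o,0)\}, \qquad W_\reg = W \setminus (\{o\} \times \AA^1) .
\]
All three have the same coordinate ring and the same smooth locus. The non-isomorphic varieties $W$ and $W_\reg$ have the same automorphism group. The point $(o,0)$ belongs to $\FF(X)$, but not to $\FF(W)$, since translations of $\AA^1$ move it. The only affine open subset of $W$ with complement of codimension at least $2$ is $W$ itself. By Main Theorem~\ref{main.B}, $\Aut(X)$ and $\Aut(W)$ have no isomorphic subgroups of finite index.
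\end{example}

\begin{example}
In \cite{RvS1}, non-normal affine varieties are constructed that share their automorphism group with a cyclic quotient $\AA^n/\mu_d$ and have a different weight monoid. For further non-normal examples see \cite{DLR}. So the equality of weight monoids in Theorem~\ref{thm.RvS} fails without normality. By Main Theorem~\ref{main.A}, the weight monoids of the smooth loci always agree.
\end{example}

\begin{example}
None of the following hypotheses of Main Theorem~\ref{main.A} can be omitted.
\begin{itemize}[leftmargin=*]
\item \emph{$X_\reg$ is not a torus.} A torus has the same automorphism group as its product with a suitable smooth affine curve \cite[Example~6.17]{LRU}.
\item \emph{$Y$ is quasi-affine and irreducible.} If $Z$ is a projective curve with trivial automorphism group, then $\Aut(\AA^n \times Z) \simeq \Aut(\AA^n)$. The disjoint union of $\AA^n$ and a point also has this automorphism group; see \cite{CRX}.
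\item \emph{$B$ has a dense orbit.} Generic Danielewski surfaces $xy = p(z)$ are smooth and carry a $\GG_m$-action with orbits of codimension one. Non-isomorphic ones have abstractly isomorphic automorphism groups \cite{LR}.
\end{itemize}
\end{example}

\end{document}
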